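\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{#1}}}

\title{Exact convergence rates of Birkhoff averages for toral quasi-periodic rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors, the worst-case error of Birkhoff averages for every non-resonant linear flow on $\T^n$ and every Besov space $B^s_{p,q}$ with $s>0$ and $1\le p,q\le\infty$. The error is finite exactly when $s>(n-1)/p$, or $s=(n-1)/p$ and $q=1$. It is then given by a formula in the small divisors that does not involve $p$. For a Diophantine frequency of index $\sigma>s$ the rate is $T^{-s/\sigma}$, which improves the exponent $(s-n/p)/(\sigma-n/p)$ of Tu, Zhang and Zhu. In the critical case $s=\sigma>n-1$ we replace their factor $(\log T)^{1-1/q}$ by $(\log\log T)^{(n-1)(1-1/q)}$, and we prove that this is sharp in every dimension. We also obtain the sharp rates for all H\"older classes and for discrete time. As an application, we find the exact modulus of statistical regularity of the invariant measure.
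\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and write $\T^n=\R^n/\Z^n$. A vector $\omega\in\R^n$ is \emph{non-resonant} if $k\cdot\omega\ne0$ for all $k\in\Z^n\setminus\{0\}$. The flow $x\mapsto x+t\omega$ is then uniquely ergodic, so for continuous $f:\T^n\to\R$ the deviation
\begin{equation}\label{eq:dev}
D_Tf(x):=\frac1T\int_0^Tf(x+t\omega)\,dt-\int_{\T^n}f(y)\,dy
\end{equation}
tends to zero uniformly as $T\to\infty$. How fast it does so depends on the smoothness of $f$ and on the arithmetic of $\omega$.

We have two aims. One is to find the exact order of the largest deviation over a smoothness class, with no arithmetic hypothesis beyond non-resonance. The other is to evaluate this order for Diophantine frequencies. At critical smoothness this requires counting the scales at which a Diophantine inequality can be nearly an equality. We solve that counting problem by the parametric geometry of numbers.

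\subsection{Literature}
The subject goes back to the Denjoy--Koksma inequality on the circle \cite[Chapter VI]{Herman}. Rates in higher dimensions were obtained by Klein, Liu and Melo \cite{KLM} and by Hu, Tu and Zhang \cite{HTZ}; see also Colzani \cite{Colzani} and Moshchevitin \cite{Mosh}.

The closest work is that of Tu, Zhang and Zhu \cite{TZZ}, who introduced the Besov formulation used here. For $\omega$ Diophantine of index $\sigma$ and $f\in B^s_{p,q}(\T^n)$ with $s>n/p$, their Theorem 1.1 states that
\begin{equation}\label{eq:TZZ}
\|D_Tf\|_\infty\le C\|f\|_{B^s_{p,q}}
\begin{cases}
T^{-\frac{s-n/p}{\sigma-n/p}},& s<\sigma,\\
T^{-1}(\log T)^{1-1/q},& s=\sigma,\\
T^{-1},& s>\sigma.
\end{cases}
\end{equation}
They show that the first line is sharp for $p=q=\infty$, and that the second is sharp for $p=q=\infty$ and $\sigma=n-1$.

For Lipschitz observables the question is equivalent to estimating a $1$-Wasserstein distance, and several cases are known in discrete time. For badly approximable rotations of the circle the sharp rate is $N^{-1}\sqrt{\log N}$; see \cite{Stein,Graham}. On $\T^d$ with $d\ge2$ it is $N^{-1/d}$, by Brown and Steinerberger \cite{BS}. Borda and Giannoni \cite{BG} recently proved upper bounds under more general Diophantine conditions and for almost every rotation.

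\subsection{Setting and preliminary}
After rescaling time we assume that $|\omega|=1$, where $|\cdot|$ is the Euclidean norm. We write $\omega\in\cD(\sigma,\gamma)$, and call $\omega$ Diophantine of index $\sigma$, if
\[
|k\cdot\omega|\ge\gamma|k|^{-\sigma}\qquad\text{for all }k\in\Z^n\setminus\{0\}.
\]
Necessarily $\sigma\ge n-1$ and $\gamma\le1$. For any non-resonant $\omega$, and for $R,T\ge1$, $s>0$, $1\le r\le\infty$, put
\begin{equation}\label{eq:Phi}
\Psi(R)=\max_{0<|k|\le R}\frac1{|k\cdot\omega|},\qquad
a_j(T)=2^{-js}\min\Big\{1,\frac{\Psi(2^j)}T\Big\},\qquad
\Phi_{s,r}(T)=\big\|(a_j(T))_{j\ge0}\big\|_{\ell^r}.
\end{equation}
Note that $\Psi\ge1$ and that $\Phi_{s,r}$ is nonincreasing. For a normed space $X$ of functions on $\T^n$, the \emph{worst-case error after time $T$} is
\[
\cE(T;X)=\sup\big\{\|D_tf\|_\infty:\ t\ge T,\ f\in X\cap C(\T^n),\ \|f\|_X\le1\big\}.
\]
Throughout, $s>0$, $1\le p,q\le\infty$, and $q'$ is the exponent conjugate to $q$. We call $(s,p,q)$ \emph{admissible} if
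\[
s>\frac{n-1}p,\qquad\text{or}\qquad s=\frac{n-1}p\ \text{ and }\ q=1.
\]
The notation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\subsection{Main results}

\begin{thm}[Exact order]\label{thm:exact}
Let $\omega$ be non-resonant and $T\ge1$.
\begin{itemize}
\item[(i)] If $(s,p,q)$ is admissible, then $\cE(T;B^s_{p,q})\asymp\Phi_{s,q'}(T)$.
\item[(ii)] If $s$ is an integer, $1<p\le\infty$ and $s>(n-1)/p$, then $\cE(T;W^{s,p})\asymp\Phi_{s,2}(T)$.
\item[(iii)] If $(s,p,q)$ is not admissible, then $\cE(T;B^s_{p,q})=\infty$.
\end{itemize}
The implied constants depend only on $n,s,p,q$, and not on $\omega$ or $T$.
\end{thm}

From now on, $X$ denotes any of the spaces in (i) or (ii). We set $r=q'$ in case (i) and $r=2$ in case (ii).

\begin{thm}[Diophantine frequencies]\label{thm:dio}
Let $\omega\in\cD(\sigma,\gamma)$. There is $C=C(n,\sigma,\gamma,s,p,q)$ such that, for $T\ge16$,
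\begin{equation}\label{eq:rates}
\cE(T;X)\le C
\begin{cases}
T^{-s/\sigma},& s<\sigma,\\
T^{-1}(\log T)^{1/r},& s=\sigma=n-1,\\
T^{-1}(\log\log T)^{(n-1)/r},& s=\sigma>n-1,\\
T^{-1},& s>\sigma.
\end{cases}
\end{equation}
\end{thm}

For every $p<\infty$ this improves the first line of \eqref{eq:TZZ} by a power of $T$ and enlarges the range of $s$. For $\sigma>n-1$ and $q>1$ it improves the second line for every $p$. Since $C^{m,\alpha}=B^{m+\alpha}_{\infty,\infty}$ for $0<\alpha<1$ and $C^{m,1}=W^{m+1,\infty}$, we get the following.

\begin{cor}[H\"older space]\label{cor:holder}
Let $\omega\in\cD(\sigma,\gamma)$, and let $m+\alpha=\sigma$ with $m\ge0$ an integer and $0<\alpha\le1$. For $T\ge16$,
\[
\|D_Tf\|_\infty\le\frac{C\|f\|_{C^{m,\alpha}}}{T}
\begin{cases}
(\log T)^{1/2},&\sigma=n-1,\\
(\log\log T)^{(n-1)/2},&\sigma>n-1,\ \alpha=1,\\
(\log\log T)^{n-1},&\sigma>n-1,\ \alpha<1.
\end{cases}
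\]
\end{cor}

Thus the critical rate $T^{-1}\log T$ of \cite[Corollary 1.2]{TZZ} can be improved for every class $C^{m,\alpha}$. This is consistent with the critical example in \cite{TZZ}, which is constructed in the larger space $B^{n-1}_{\infty,\infty}$. None of the rates above can be improved further.

\begin{thm}[Sharpness]\label{thm:sharp}\
\begin{itemize}
\item[(i)] For all $n\ge2$ and $\sigma\ge n-1$ there is a Diophantine $\omega$ of index $\sigma$ such that, for every $X$, the reverse of \eqref{eq:rates} holds with some positive constant. It holds for all large $T$ if $s\ge\sigma$, and along a sequence $T\to\infty$ if $s<\sigma$. When $\sigma=n-1$, every $\omega$ of index $\sigma$ has this property.
\item[(ii)] For every non-resonant $\omega$ and every $s>0$ there is a single $f\in B^s_{\infty,\infty}$ such that $\sup_{t\ge T}\|D_tf\|_\infty\gtrsim\Phi_{s,1}(T)$ for all $T\ge1$.
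\item[(iii)] Let $s<n-1$. For almost every $\omega$, the estimate
\[
\cE(T;X)=O\bigg(\Big(\frac{\log T\,(\log\log T)^\kappa}{T}\Big)^{s/(n-1)}\bigg),\qquad T\to\infty,
\]
holds if and only if $\kappa>1$.
\end{itemize}
\end{thm}

Part (iii) closes the gap between the exponents $s$ and $s/(n-1+\varepsilon)$ in \cite[Theorem 1.3(iv)]{TZZ}. For Lipschitz functions in discrete time, the bound with $\kappa>1$ is in \cite{BG}.

\begin{thm}[Discrete analogue]\label{thm:disc}
Let $d\ge1$ and $\vartheta\in\R^d$, with $(\vartheta,1)$ non-resonant. Define
\[
D_Nf(x)=\frac1N\sum_{\ell=0}^{N-1}f(x+\ell\vartheta)-\int_{\T^d}f.
\]
In the definitions of $\Psi$ and $\cD(\sigma,\gamma)$, replace $|k\cdot\omega|$ by the distance $\|k\cdot\vartheta\|_\Z$ to the nearest integer, with $k\in\Z^d$. Then Theorems \ref{thm:exact}, \ref{thm:dio}, \ref{thm:sharp}(i),(iii) and Corollary \ref{cor:holder} hold for function spaces on $\T^d$ and integer times, with $n-1$ replaced by $d$.
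\end{thm}

\begin{rmk}
An admissible space on $\T^n$ may contain discontinuous functions. For these, the proof shows that $D_Tf$, which is defined almost everywhere, has a continuous version obeying the same upper bound. The lower bound in Theorem \ref{thm:exact}(i) is attained at some $t\in[T,4T]$; we make no claim about individual times.
\end{rmk}

\subsection{Application}
Let $\mathcal S(\delta)$ be the supremum of the Wasserstein distances $\mathcal W_1(\mu,dx)$, where $\mu$ ranges over the invariant probability measures of all Lipschitz vector fields $V$ on $\T^n$ with $\|V-\omega\|_\infty\le\delta$. Statistical regularity of this kind was studied in \cite{GS,SZZ}. The upper bound in \cite[Theorem 1.6]{TZZ} is $\delta^{1/(1+\sigma)}$, with an extra factor $|\log\delta|$ when $\sigma=1$, and nearly matching examples are given there for $n=2$.

\begin{thm}[Statistical regularity]\label{thm:stat}
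For every non-resonant $\omega$ and $0<\delta\le1$, with constants depending only on $n$,
\[
\mathcal S(\delta)\asymp\Theta(\delta):=\max_{k\in\Z^n\setminus\{0\}}\min\Big\{\frac1{|k|},\frac\delta{|k\cdot\omega|}\Big\}.
\]
In particular $\mathcal S(\delta)\lesssim(\delta/\gamma)^{1/(1+\sigma)}$ for $\omega\in\cD(\sigma,\gamma)$, including the case $\sigma=1$.
\end{thm}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} lists the known results that we use. Theorems \ref{thm:exact}, \ref{thm:dio}, \ref{thm:sharp} and \ref{thm:disc} are proved, in this order, in Section \ref{sec:rate}. Theorem \ref{thm:stat} is proved in Section \ref{sec:stat}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Diophantine approximations}
Dirichlet's theorem gives $\Psi(R)\gtrsim R^{n-1}$, and Diophantine vectors of index $n-1$ exist in every dimension. By the Khintchine--Groshev theorem \cite{Spr}, for almost every $\omega$,
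\begin{equation}\label{eq:KG}
\Psi(R)=O\big(R^{n-1}\log R\,(\log\log R)^\kappa\big)\quad\text{if and only if}\quad\kappa>1.
\end{equation}

Following Schmidt and Summerer \cite{SS} and Roy \cite{Roy15}, consider for $u\ge0$ the norm
\[
|x|_u=\max\{|x|,\ e^u|x\cdot\omega|\}.
\]
Let $\lambda_1(u)\le\dots\le\lambda_n(u)$ be the successive minima of $\Z^n$ for this norm, and put $L_i=\log\lambda_i$. Since $|x|_u\le|x|_{v}\le e^{v-u}|x|_u$ for $u\le v$, each $L_i$ is nondecreasing and $1$-Lipschitz.

Let $V$ be a rational subspace of dimension $\nu\ge1$, and let $\omega_V$ be the orthogonal projection of $\omega$ on $V$. It is nonzero if $\omega$ is non-resonant. The unit ball of $|\cdot|_u$ in $V$ has volume $\asymp\min\{1,e^{-u}/|\omega_V|\}$. By Minkowski's second theorem \cite[Chapter VIII]{Cassels}, the logarithms $L_i^V$ of the successive minima of $V\cap\Z^n$ therefore satisfy
\begin{equation}\label{eq:mink}
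L^V_1(u)+\dots+L^V_\nu(u)=\log\det(V\cap\Z^n)+\max\{0,\ u+\log|\omega_V|\}+O_n(1).
\end{equation}
In particular $L_1(u)+\dots+L_n(u)=u+O_n(1)$.

An \emph{$n$-system} on $[u_0,\infty)$, where $u_0\ge0$, is a continuous piecewise linear map $(P_1,\dots,P_n)$, with a discrete set of break points, such that:
\begin{itemize}
\item[(S1)] $0\le P_1\le\dots\le P_n$ and $P_1(u)+\dots+P_n(u)=u$;
\item[(S2)] between break points, one component has slope $1$ and the others are constant;
\item[(S3)] if $P_i'(u^-)=P_l'(u^+)=1$ with $i<l$, then $P_i(u)=\dots=P_l(u)$.
\end{itemize}

\begin{thm}[Roy {\cite{Roy15}, \cite[Theorem 4.2]{Roy16}}]\label{thm:roy}
For every $n$-system on $[u_0,\infty)$ there is a unit vector $\omega\in\R^n$ such that $L_i-P_i$ is bounded on $[u_0,\infty)$ for $i=1,\dots,n$.
\end{thm}

\subsection{Function spaces and embeddings}
Write $e(t)=e^{2\pi it}$. Fix an even real $\chi\in C_c^\infty(\{|\xi|<1\})$ with $\chi=1$ on $\{|\xi|\le1/2\}$, and set
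\[
S_jf(x)=\sum_k\chi(2^{-j}k)\widehat f(k)e(k\cdot x),\qquad\Delta_0=S_0,\qquad\Delta_j=S_j-S_{j-1}\quad(j\ge1).
\]
Then $\Delta_0f=\widehat f(0)$, and for $j\ge1$ the spectrum of $\Delta_jf$ lies in $\{2^{j-2}<|k|<2^j\}$. If $f$ is continuous, then $S_jf\to f$ uniformly. We use the norm
\[
\|f\|_{B^s_{p,q}}=\big\|(2^{js}\|\Delta_jf\|_p)_{j\ge0}\big\|_{\ell^q},
\]
which is equivalent to the one in \cite{TZZ}. For integer $s\ge1$, Littlewood--Paley theory \cite[Chapter 3]{ST} gives
\begin{equation}\label{eq:emb}
W^{s,p}\hookrightarrow B^s_{1,2}\cap B^s_{p,\infty}\quad(1<p\le\infty),\qquad
B^s_{\infty,2}\hookrightarrow W^{s,p}\quad(1<p<\infty).
\end{equation}
We also use the real interpolation identity of DeVore and Scherer (\cite{DS}, \cite[Chapter 5]{BeSh}):
\begin{equation}\label{eq:DS}
(W^{s,p},W^{s,\infty})_{1/2,\,2p}=W^{s,2p},\qquad1\le p<\infty.
\end{equation}
It passes from $\R^n$ to $\T^n$ because cutoff and periodization make $W^{s,p}(\T^n)$ a retract of $W^{s,p}(\R^n)$, simultaneously for all $p$.

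\section{Rate of convergence of the Birkhoff average}\label{sec:rate}

\subsection{Proof of Theorem \ref{thm:exact}: the exact order}\label{ss:exact}
As in \cite{TZZ}, we treat low and high dyadic frequencies separately. The difference is that we estimate each block on the orbit segment itself, rather than by its supremum over the torus. In the three lemmas below, constants depend only on $n$. For $R,L\ge1$ let
\[
M(R,L)=\#\{k\in\Z^n:|k|\le R,\ |k\cdot\omega|\le1/L\},\qquad
\rho(L)=\min\{|k|:k\ne0,\ |k\cdot\omega|\le1/L\}.
\]
Thus $\rho(L)\le R$ if and only if $\Psi(R)\ge L$.

\begin{lem}\label{lem:count}
We have $M(R,L)\lesssim(1+R/\rho(L))^{n-1}$.
\end{lem}

\begin{proof}
Write $\rho=\rho(L)\ge1$. By symmetry it suffices to count the $k$ with $0\le k\cdot\omega\le1/L$. Two distinct such vectors are at distance at least $\rho$. The open balls of radius $\rho/2$ around them are therefore disjoint. They lie in $\{|x|\le R+\rho,\ |x\cdot\omega|\le2\rho\}$, whose volume is $\lesssim(R+\rho)^{n-1}\rho$.
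\end{proof}

The next lemma is proved by the majorant method, familiar from the large sieve and the Plancherel--P\'olya inequality.

\begin{lem}\label{lem:restr}
Let $g$ be a trigonometric polynomial with spectrum in $\{|k|\le R\}$. For all $x\in\T^n$, $L\ge1$ and $1\le p\le\infty$,
\[
\frac1L\int_0^L|g(x+t\omega)|\,dt\lesssim M(R,L)^{1/p}\|g\|_p.
\]
\end{lem}

\begin{proof}
Take a nonzero Schwartz function $\phi$ on $\R^n$ with $\widehat\phi$ supported in $\{|\xi|\le1/2\}$, and let $G=|\phi|^2*(1+|\cdot|)^{-n-1}$. Then $G$ is integrable, $G(y)\gtrsim(1+|y|)^{-n-1}$, and $\widehat G$ is supported in the unit ball. Let $K$ be a Schwartz function with $\widehat K=1$ on the unit ball. Since $g=g*(R^nK(R\,\cdot))$ and $|K|\lesssim G$, we have
\[
|g|\lesssim|g|*F\ \text{ on }\T^n,\qquad F(y)=\sum_k\widehat G(k/R)e(k\cdot y)\ge0,
\]
where $F$ is the periodization of $R^nG(R\,\cdot)$. Choose a Schwartz function $w\ge0$ on $\R$ with $w\ge1$ on $[0,1]$ and $\widehat w$ supported in $[-1,1]$. Then
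\[
\frac1L\int_0^L|g(x+t\omega)|\,dt\lesssim\int_{\T^n}|g(x-y)|\,W(y)\,dy,
\]
where
\[
W(y)=\frac1L\int_\R F(y+t\omega)\,w(t/L)\,dt=\sum_k\widehat G(k/R)\,\widehat w(-Lk\cdot\omega)\,e(k\cdot y).
\]
Since $W\ge0$, we have $\|W\|_1=\widehat W(0)\lesssim1$. The last sum has at most $M(R,L)$ nonzero terms, so $\|W\|_\infty\lesssim M(R,L)$. Hence $\|W\|_{p'}\lesssim M(R,L)^{1/p}$, and H\"older's inequality finishes the proof.
\end{proof}

We combine this with the argument behind Bohr's inequality \cite{Bohr}. With $\|g\|_2$ in place of $\|g\|_1$, the resulting bound follows from R\"ussmann's spacing argument \cite{Russ}; compare \cite[Section 3.1]{TZZ}.

\begin{lem}\label{lem:bohr}
Let $g$ be as in Lemma \ref{lem:restr}, with $\widehat g(0)=0$. For all $x\in\T^n$ and $T>0$,
\[
\Big|\int_0^Tg(x+t\omega)\,dt\Big|\lesssim\Psi(R)\|g\|_1.
\]
\end{lem}

\begin{proof}
Let $L=2\Psi(R)$, so that $M(R,L)=1$. Take a Schwartz function $\varphi$ on $\R$ with $\int\varphi=1$ and $\widehat\varphi$ supported in $[-1,1]$, and put $\varphi_L=L^{-1}\varphi(\cdot/L)$. All frequencies of $t\mapsto g(x+t\omega)$ have modulus at least $2/L$, so its integral against $\mathbf 1_{[0,T]}*\varphi_L$ vanishes. Hence
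\[
\int_0^Tg(x+t\omega)\,dt=\int_\R g(x+t\omega)\,h(t)\,dt,\qquad h=\mathbf 1_{[0,T]}-\mathbf 1_{[0,T]}*\varphi_L.
\]
The decay of $\varphi$ gives $|h(t)|\lesssim(1+|t|/L)^{-2}+(1+|t-T|/L)^{-2}$. Cut $\R$ into intervals of length $L$ and apply Lemma \ref{lem:restr} with $p=1$ on each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]\

\step{Step 1. Upper bounds.}
Since $\Phi_{s,r}$ is nonincreasing, it suffices to bound $\|D_Tf\|_\infty$. Let $j_0\ge0$ be the least integer with $2^{j_0}\ge\rho(T)$. Then $a_j(T)=2^{-js}\Psi(2^j)/T$ for $j<j_0$, and $a_{j_0}(T)=2^{-j_0s}$. Note that $D_T\Delta_0f=0$. Apply Lemma \ref{lem:bohr} to the blocks with $1\le j<j_0$. Apply Lemmas \ref{lem:count} and \ref{lem:restr}, with $L=T$, to the remaining blocks. This gives
\begin{equation}\label{eq:master}
\|D_Tf\|_\infty\lesssim\sum_{j<j_0}a_j(T)\,2^{js}\|\Delta_jf\|_1
+a_{j_0}(T)\sum_{j\ge j_0}2^{-(j-j_0)(s-\frac{n-1}p)}\,2^{js}\|\Delta_jf\|_p.
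\end{equation}
The first sum is at most $\Phi_{s,q'}(T)\|f\|_{B^s_{1,q}}$. The second sum is $\lesssim\|f\|_{B^s_{p,\infty}}$ if $s>(n-1)/p$, and it is at most $\|f\|_{B^s_{p,1}}$ if $s=(n-1)/p$. As $a_{j_0}(T)\le\Phi_{s,q'}(T)$, the upper bound in (i) follows. The upper bound in (ii) follows by taking $q=2$ and using \eqref{eq:emb}.

\step{Step 2. A single Fourier mode.}
Let $m_t(k)=t^{-1}\int_0^te(vk\cdot\omega)\,dv$ and $\delta=|k\cdot\omega|>0$. Then
\begin{equation}\label{eq:mult}
|m_t(k)|=\frac{|\sin\pi t\delta|}{\pi t\delta}\ge\frac{2\|t\delta\|_\Z}{\pi t\delta}.
\end{equation}
Write $\langle\cdot\rangle$ for the average over $t\in[T,4T]$. If $T\delta\le1/8$, then $\|t\delta\|_\Z\ge T\delta$ on this interval. Otherwise choose $0<t_1\le2T$ with $1/4\le t_1\delta\le1/2$. Then $\|t\delta\|_\Z+\|(t+t_1)\delta\|_\Z\ge1/4$ for all $t\in[T,2T]$. In both cases,
\begin{equation}\label{eq:avg}
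\langle\|t\delta\|_\Z\rangle\gtrsim\min\{1,T\delta\},\qquad\text{and so}\qquad
\langle|m_t(k)|\rangle\gtrsim\min\Big\{1,\frac1{T\delta}\Big\}.
\end{equation}

\step{Step 3. The lower bound in (i).}
Let $J=\{0\}\cup\{j\ge1:\Psi(2^j)>\Psi(2^{j-1})\}$. For $j\in J$ choose $k_j\in\Z^n$ with
\[
2^{j-1}<|k_j|\le2^j,\qquad\delta_j:=k_j\cdot\omega=1/\Psi(2^j).
\]
For $j\notin J$ we have $a_j=2^{-s}a_{j-1}$, so
\begin{equation}\label{eq:J}
\Phi_{s,r}(T)\lesssim\|(a_j(T))_{j\in J}\|_{\ell^r}.
\end{equation}
Let $(c_j)_{j\in J}$ be nonnegative and finitely supported, with $\|c\|_{\ell^q}\le1$. Put
\[
f_t(x)=\sum_{j\in J}c_j2^{-js}\cos\big(2\pi k_j\cdot x-\arg m_t(k_j)\big).
\]
The mode $k_j$ contributes only to $\Delta_j$ and $\Delta_{j+1}$, so $\|f_t\|_{B^s_{p,q}}\le\|f_t\|_{B^s_{\infty,q}}\lesssim1$. By \eqref{eq:avg},
\[
\cE(T;B^s_{p,q})\gtrsim\langle D_tf_t(0)\rangle=\sum_{j\in J}c_j2^{-js}\langle|m_t(k_j)|\rangle\gtrsim\sum_{j\in J}c_ja_j(T).
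\]
Taking the supremum over $c$ and using \eqref{eq:J} proves (i).

\step{Step 4. The lower bound in (ii).}
For $p<\infty$ this follows from (i) and the embedding $B^s_{\infty,2}\hookrightarrow W^{s,p}$. For $p=\infty$, apply \eqref{eq:DS} to the functionals $f\mapsto D_tf(x)$ with $t\ge T$. They are bounded on $W^{s,2n}\subset C(\T^n)$, and we obtain
\[
\cE(T;W^{s,4n})^2\lesssim\cE(T;W^{s,2n})\,\cE(T;W^{s,\infty}).
\]
We already know that $\cE(T;W^{s,4n})$ and $\cE(T;W^{s,2n})$ are both $\asymp\Phi_{s,2}(T)$. Hence $\cE(T;W^{s,\infty})\gtrsim\Phi_{s,2}(T)$.

\step{Step 5. Proof of (iii).}
Take $0\le\zeta\in C_c^\infty((-1/4,1/4))$ with $\zeta=1$ near $0$. Let $\phi_i$ be the periodization of $\zeta(x\cdot\omega)\,\zeta(2^i|x^\perp|)$, where $x^\perp=x-(x\cdot\omega)\omega$. Fix an integer $m>s$. Bounding $\phi_i$ in $L^p$ and in $W^{m,p}$ gives
\[
\|\Delta_j\phi_i\|_p\lesssim2^{-i(n-1)/p}\min\{1,2^{(i-j)m}\}.
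\]
Hence $2^{js}\|\Delta_j\phi_i\|_p\lesssim2^{i(s-(n-1)/p)}2^{-\varepsilon|i-j|}$, with $\varepsilon=\min\{s,m-s\}$. By Young's inequality, $f_N=\phi_1+\dots+\phi_N$ satisfies
\[
\|f_N\|_{B^s_{p,q}}\lesssim\big\|(2^{i(s-(n-1)/p)})_{1\le i\le N}\big\|_{\ell^q}=o(N)
\]
when $(s,p,q)$ is not admissible. On the other hand, $f_N\ge0$, $\int f_N\lesssim1$, and $f_N(t\omega)=N$ for $t$ in a fixed neighbourhood of $0$. So $D_Tf_N(0)\ge cN/T-C$, and we let $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dio}: Diophantine frequencies}\label{ss:dio}
In this subsection and the next, constants may also depend on $\sigma$ and $\gamma$. Put
\[
b_j=2^{-j\sigma}\Psi(2^j),\qquad\tau=\frac1{\sigma+1}.
\]
If $\omega\in\cD(\sigma,\gamma)$, then $b_j\le1/\gamma$. For $\sigma>n-1$ we show that $b_j$ is small at most scales. When $n=2$ this can be read off from continued fractions, since a convergent denominator $Q$ that nearly attains the Diophantine bound is followed by one of size $Q^\sigma$. In higher dimensions, each additional dimension costs one more logarithm.

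\begin{prop}\label{prop:sparse}
If $\omega\in\cD(\sigma,\gamma)$ and $\sigma>n-1$, then $\sum_{j=0}^Nb_j\lesssim(\log N)^{n-1}$ for $N\ge2$.
\end{prop}

\begin{proof}
Since $\sigma\tau+\tau=1$, every integer vector $k\ne0$ satisfies
\[
|k|_u\ge|k|^{\sigma\tau}(e^u|k\cdot\omega|)^\tau\ge(\gamma e^u)^\tau.
\]
Hence the functions
\[
H_\nu(u)=1+L_\nu(u)-\tau(u+\log\gamma),\qquad1\le\nu\le n,
\]
satisfy $1\le H_1\le\dots\le H_n$. They are $1$-Lipschitz. Since $L_n(u)\ge u/n-O(1)$ and $\tau<1/n$, we also have
\begin{equation}\label{eq:Hn}
H_n(u)\gtrsim1+u.
\end{equation}
Let $u_j=j\log2/\tau$. A vector realizing $\Psi(2^j)$ shows that $\lambda_1(u_j)\le2^j\max\{1,1/b_j\}\le2^j/(\gamma b_j)$. Thus $b_j\lesssim e^{-H_1(u_j)}$. The points $u_j$ are at least $1$ apart and $H_1$ is Lipschitz, so it suffices to prove
\begin{equation}\label{eq:goal}
\int_0^Ue^{-H_1(u)}\,du\lesssim(\log U)^{n-1},\qquad U\ge2.
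\end{equation}

\step{Step 1. A local estimate.}
Let $1\le\nu<n$ and $v\ge0$. Put $A=H_{\nu+1}(v)$ and $I=[v,v+A/8]$. We claim that there is $u_*\in I$ with
\begin{equation}\label{eq:local}
H_\nu(u)\gtrsim1+|u-u_*|\qquad\text{for all }u\in I.
\end{equation}
If $H_\nu(v)\ge A/2$, then $H_\nu\ge\max\{1,3A/8\}$ on $I$, and we take $u_*=v$.

Suppose that $H_\nu(v)<A/2$, so that $\lambda_{\nu+1}(v)>e^{A/2}\lambda_\nu(v)$. Let $V$ be the span of linearly independent integer vectors $z_1,\dots,z_\nu$ realizing the first $\nu$ minima at $v$. For $k\in\Z^n\setminus V$ and $u\in I$,
\[
|k|_u\ge|k|_v\ge\lambda_{\nu+1}(v)>e^{A/8}\lambda_\nu(v)\ge\max_i|z_i|_u.
\]
So throughout $I$ the first $\nu$ minima of $\Z^n$ are those of $V\cap\Z^n$. By \eqref{eq:mink},
\[
H_1(u)+\dots+H_\nu(u)=\ell(u)+O(1)\qquad(u\in I),
\]
where $\ell$ is convex and piecewise linear, with slopes in $\{-\nu\tau,\ 1-\nu\tau\}$. Both slopes are nonzero. Let $u_*$ minimize $\ell$ on $I$. Then $\ell(u)\ge\ell(u_*)+c|u-u_*|$ on $I$, and $\ell(u_*)\ge-C$ because the $H_i$ are positive. Therefore $\nu H_\nu(u)\ge c|u-u_*|-C$. Together with $H_\nu\ge1$, this gives \eqref{eq:local}.

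\step{Step 2. Descent on $\nu$.}
Put $Y_\nu=1+\int_0^Udu/H_\nu(u)$. Fix $\nu<n$, and define $v_0=0$ and $v_{i+1}=v_i+H_{\nu+1}(v_i)/8$. On $I_i=[v_i,v_{i+1}]$ we have $H_{\nu+1}\le\frac98H_{\nu+1}(v_i)$, so
\[
\int_{I_i}\frac{du}{H_{\nu+1}(u)}\ge\frac19.
\]
Hence $[0,U]$ is covered by at most $9Y_{\nu+1}$ of the intervals $I_i$. By \eqref{eq:local},
\[
\int_{I_i\cap[0,U]}\frac{du}{H_\nu(u)}\lesssim\log U,\qquad\int_{I_i}e^{-H_\nu(u)}\,du\lesssim1.
\]
The first bound gives $Y_\nu\lesssim Y_{\nu+1}\log U$. The second, with $\nu=1$, gives $\int_0^Ue^{-H_1}\lesssim Y_2$. Finally $Y_n\lesssim\log U$ by \eqref{eq:Hn}. Thus $Y_2\lesssim(\log U)^{n-1}$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dio}]
Let $N=\lfloor\sigma^{-1}\log_2T\rfloor$. By Theorem \ref{thm:exact} and \eqref{eq:Phi},
\[
\cE(T;X)\lesssim\Phi_{s,r}(T)\lesssim T^{-1}\big\|(2^{j(\sigma-s)}b_j)_{0\le j\le N}\big\|_{\ell^r}+T^{-s/\sigma}.
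\]
The bound $b_j\le1/\gamma$ gives the first, second and fourth lines of \eqref{eq:rates}. For the third line, use $\|b\|_{\ell^r}\le\|b\|_{\ell^\infty}^{1-1/r}\|b\|_{\ell^1}^{1/r}$ and Proposition \ref{prop:sparse}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}: examples for the sharp rates}
The main task is to show that Proposition \ref{prop:sparse} is optimal.

\begin{prop}\label{prop:example}
Let $\sigma>n-1$. There are a Diophantine $\omega$ of index $\sigma$ and a constant $c>0$ such that
\[
\#\{j\le N:b_j\ge c\}\ge c(\log N)^{n-1}\qquad\text{for all large }N.
\]
\end{prop}

\begin{proof}
We build an $n$-system whose first component stays above the line $\tau u$, up to a constant, and comes back to that line many times.

\step{Step 1. Paths.}
Consider a continuous path $y(u)\in[0,\infty)^n$ with $y_1(u)+\dots+y_n(u)=u$, made of a locally finite sequence of \emph{moves}. During a move, one coordinate increases with slope $1$ and the others are constant. Call the path \emph{legal} if, whenever one move ends and the next begins, the coordinate that starts moving is at most the coordinate that stops.

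The increasing rearrangement $P$ of a legal path is an $n$-system. Indeed, (S1) and (S2) are clear. In (S3), $P_i(u)$ is the value of the coordinate moving just before $u$, and $P_l(u)$ is the value of the one moving just after. So $P_l(u)\le P_i(u)$, which forces equality when $i<l$.

We describe paths by the \emph{heights} $h_i(u)=y_i(u)-\tau u$. A moving coordinate gains height at rate $1-\tau$, and all the others lose height at rate $\tau$.

\step{Step 2. Building blocks.}
For $2\le\nu\le n$ put
\[
K_\nu=\sigma+2-\nu=\frac{1-(\nu-1)\tau}\tau.
\]
Since $\sigma>n-1$, we have $K_\nu>1$. For $a,b\ge1$ we define finite sequences of moves $\Pi_\nu(b)$ and $\Gamma_\nu(a)$, which move only the coordinates $1,\dots,\nu$ and have the following effect:
\begin{align*}
\Pi_\nu(b)&:\quad\text{from }h_1=\dots=h_\nu=0\ \text{ to }\ h_1=\dots=h_\nu=b&&(1\le\nu<n),\\
\Gamma_\nu(a)&:\quad\text{from }h_1=\dots=h_\nu=a\ \text{ to }\ h_1=\dots=h_\nu=K_\nu a&&(2\le\nu\le n).
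\end{align*}
During $\Pi_\nu(b)$ the sum $h_1+\dots+h_\nu$ grows at rate $1-\nu\tau$, so this block lasts $\nu b/(1-\nu\tau)$. The definition is recursive.
\begin{itemize}
\item $\Pi_1(b)$ is a single move of coordinate $1$, of duration $b/(1-\tau)$.
\item $\Gamma_\nu(a)$ first moves coordinate $\nu$ for time $a/\tau$. At that point $h_1=\dots=h_{\nu-1}=0$ and $h_\nu=a/\tau$. It then runs $\Pi_{\nu-1}(K_\nu a)$, which lasts $(\nu-1)a/\tau$. Meanwhile $h_\nu$ falls to $a/\tau-(\nu-1)a=K_\nu a$, as required.
\item For $\nu\ge2$, write $b=K_\nu^ma$ with $m\ge0$ an integer and $1\le a<K_\nu$. The block $\Pi_\nu(b)$ first moves the coordinates $1,\dots,\nu$ in turn, each for time $a/(1-\nu\tau)$. This brings their heights to $a$. It then runs $\Gamma_\nu(a),\Gamma_\nu(K_\nu a),\dots,\Gamma_\nu(K_\nu^{m-1}a)$.
\end{itemize}
Start at $u_0=n/(1-n\tau)$ with all $y_i=u_0/n$, so that all heights equal $1$. Run
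\[
\Gamma_n(1),\ \Gamma_n(K_n),\ \Gamma_n(K_n^2),\ \dots
\]
After $m$ of these blocks all heights equal $K_n^m$, and so $u=K_n^mu_0$. Every move lasts at least one unit of time.

This path is legal. The opening moves of $\Pi_\nu$ pass from a coordinate already raised to one not yet raised. After the first move of $\Gamma_\nu(a)$ we pass from height $a/\tau$ to height $0$. Every other change of move occurs at the start of some $\Gamma_\nu$, when $h_1=\dots=h_\nu$, and it involves only these coordinates.

All heights stay above a constant $-C_0$. Indeed, the opening moves of $\Pi_\nu$ take total time at most $\nu K_\nu/(1-\nu\tau)$. During $\Gamma_\nu(a)$ we have $h_\nu\ge a$, while $h_1,\dots,h_{\nu-1}$ are nonnegative until $\Pi_{\nu-1}$ begins. The claim follows by induction on $\nu$.

\step{Step 3. Counting returns.}
Call the starting time of a block $\Pi_1$ a \emph{return}. At a return $h_1=0$, and distinct returns are at least $1$ apart. Let $Z_\nu(b)$ be the number of returns in $\Pi_\nu(b)$. Then $Z_1(b)=1$ and, with $b=K_\nu^ma$ as above,
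\[
Z_\nu(b)=\sum_{i=1}^mZ_{\nu-1}(K_\nu^ia).
\]
Here $m\asymp\log b$ for large $b$, and $K_\nu^ia\ge\sqrt b$ for $i\ge m/2$. By induction, $Z_\nu(b)\gtrsim(\log b)^{\nu-1}$ for large $b$. The number of returns before time $K_n^mu_0$ is therefore
\[
\sum_{i=1}^mZ_{n-1}(K_n^i)\gtrsim m^{n-1}.
\]
So there are $\gtrsim(\log U)^{n-1}$ returns before time $U$, for all large $U$.

\step{Step 4. The frequency.}
Apply Theorem \ref{thm:roy} to the rearranged path. We obtain $\omega$ and $C_1>0$ such that
\[
L_1(u)\ge\tau u-C_1\ \text{ for all }u\ge0,\qquad L_1(u)\le\tau u+C_1\ \text{ at every return}.
\]
Since $L_1$ is unbounded, $\omega$ is non-resonant. Given an integer vector $k\ne0$, choose $u\ge0$ with $e^u|k\cdot\omega|=|k|$. Then $\log|k|\ge L_1(u)\ge\tau u-C_1$, which rearranges to $|k\cdot\omega|\ge e^{-C_1/\tau}|k|^{-\sigma}$. So $\omega$ is Diophantine of index $\sigma$.

At a return $u$ there is $k\ne0$ with $|k|\le e^{\tau u+C_1}$ and $|k\cdot\omega|\le e^{C_1-\sigma\tau u}$. Hence $b_j\ge c$ for $j=\lceil(\tau u+C_1)/\log2\rceil$. Each $j$ arises from a bounded number of returns, and the proposition follows from Step 3.
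\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) If $\sigma>n-1$, take $\omega$ from Proposition \ref{prop:example}. If $\sigma=n-1$, take any $\omega$ of index $\sigma$; then $b_j\ge c$ for all $j$, by Dirichlet's theorem. By Theorem \ref{thm:exact} it suffices to bound $\Phi_{s,r}$ from below.

For $s>\sigma$, use $\Phi_{s,r}(T)\ge a_0(T)\ge1/T$. For $s<\sigma$, take $T=\Psi(2^j)$ with $b_j\ge c$. Then $\Phi_{s,r}(T)\ge2^{-js}=(b_j/T)^{s/\sigma}$. For $s=\sigma$, we have $a_j(T)=b_j/T$ whenever $2^{j\sigma}\le\gamma T$. Among these $j$, the number with $b_j\ge c$ is $\gtrsim\log T$ if $\sigma=n-1$, and $\gtrsim(\log\log T)^{n-1}$ if $\sigma>n-1$.

(ii) We use a sine series with nonnegative Birkhoff integrals, as in the critical example of \cite{TZZ}; see \cite{Mosh} for the history of such series. In the notation of Subsection \ref{ss:exact}, let
\[
f(x)=\sum_{j\in J}2^{-js}\sin(2\pi k_j\cdot x)\in B^s_{\infty,\infty}.
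\]
By \eqref{eq:avg} and the Cauchy--Schwarz inequality,
\[
\langle D_tf(0)\rangle=\sum_{j\in J}2^{-js}\Big\langle\frac{\sin^2\pi t\delta_j}{\pi t\delta_j}\Big\rangle\gtrsim\sum_{j\in J,\ T\delta_j\ge1}a_j(T).
\]
Let $i$ be the first index in $J$ with $T\delta_i<1$. The remaining terms $a_j(T)$, $j\in J$, have sum $\lesssim2^{-is}$. Moreover
\[
\langle\|D_tf\|_\infty\rangle\ge\langle|\widehat{D_tf}(k_i)|\rangle=2^{-is-1}\langle|m_t(k_i)|\rangle\gtrsim2^{-is}.
\]
Adding the two estimates and using \eqref{eq:J} proves (ii).

(iii) Let $h(R)=R^{n-1}\log R\,(\log\log R)^\kappa$ for large $R$. The stated rate is $\asymp h^{-1}(T)^{-s}$. If $\Psi=O(h)$, split the sequence $(a_j(T))$ at $2^j\approx h^{-1}(T)$. Since $s<n-1$, both parts are dominated by geometric series, and $\Phi_{s,r}(T)=O(h^{-1}(T)^{-s})$. Conversely, suppose this bound holds. From $\Phi_{s,r}(\Psi(2^j))\ge2^{-js}$ we get $h^{-1}(\Psi(2^j))=O(2^j)$, so $\Psi=O(h)$. Now apply \eqref{eq:KG} and Theorem \ref{thm:exact}.
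\end{proof}

\subsection{Proof of Theorem \ref{thm:disc}: discrete Birkhoff averages}
Define $M$ and $\rho$ using $k\in\Z^d$ and $\|k\cdot\vartheta\|_\Z$. The proof of Theorem \ref{thm:exact} goes through with sums over integer times in place of integrals, after the following changes.

In Lemma \ref{lem:count}, the vectors with $k\cdot\vartheta\in[0,1/L]+\Z$ are $\rho(L)$-separated in $\R^d$. This gives $M(R,L)\lesssim(1+R/\rho(L))^d$.

In Lemma \ref{lem:restr}, Poisson summation gives
\[
\frac1L\sum_{\ell\in\Z}w(\ell/L)\,e(\ell\theta)=\sum_{m\in\Z}\widehat w(L(m-\theta)).
\]
This is bounded for $L\ge1$, and it vanishes when $\|\theta\|_\Z>1/L$. So $W$ obeys the same $L^1$ and $L^\infty$ bounds.

In Lemma \ref{lem:bohr}, the same formula shows that the restriction of $\varphi_L$ to $\Z$ has sum $1$, and that its Fourier transform vanishes for $\|\theta\|_\Z>1/L$. We use convolution on $\Z$.

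In Step 2, put $\delta=\|k\cdot\vartheta\|_\Z$. The multiplier has modulus $|\sin\pi t\delta|/(t\sin\pi\delta)$, so the inequality in \eqref{eq:mult} persists. We average over the integers in $[T,4T]$ and take $t_1=\lceil1/(4\delta)\rceil$. In Step 5 we take $\phi_i(x)=\zeta(2^i|x|)$.

Finally, let $\omega=(\vartheta,1)/|(\vartheta,1)|\in\R^{d+1}$. Then
\[
\Psi_\omega(R)\lesssim\Psi_\vartheta(R)\lesssim\Psi_\omega(CR),
\]
with constants depending only on $d$ and an upper bound for $|\vartheta|$. So $\vartheta$ and $\omega$ have the same Diophantine indices, and their functions $\Phi_{s,r}$ are comparable. For the upper bounds we may assume $\vartheta\in[0,1)^d$. Every non-resonant unit vector arises, up to sign, from some $\vartheta\in\R^d$. The remaining statements therefore follow from those for $\omega$, with $n=d+1$. \qed

\section{Application: statistical regularity of invariant measures}\label{sec:stat}

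Recall that $\mathcal W_1(\mu,dx)$ is the supremum of $|\int f\,d\mu-\int f\,dx|$ over $1$-Lipschitz functions $f$.

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Write $\Theta=\Theta(\delta)\le1$.

\step{Step 1. The upper bound.}
We may assume $\Theta<1$. Let $j\ge0$ be the largest integer with $2^j<1/\Theta$. Every $k$ with $0<|k|\le2^j$ has $1/|k|>\Theta$, and therefore $\delta/|k\cdot\omega|\le\Theta$. So $\delta\Psi(2^j)\le\Theta$.

Let $f$ be $1$-Lipschitz with mean zero, and put $g=S_jf$. Then $\|f-g\|_\infty\lesssim2^{-j}\le2\Theta$ and $\|\nabla g\|_\infty\lesssim1$. Let $\psi$ be a trigonometric polynomial solving $\omega\cdot\nabla\psi=g$. By Lemma \ref{lem:bohr} applied to $\partial_ig$, the oscillation of $\partial_i\psi$ along an orbit is $\lesssim\Psi(2^j)$. Orbits are dense and $\partial_i\psi$ has mean zero, so $\|\nabla\psi\|_\infty\lesssim\Psi(2^j)$. If $\mu$ is invariant for $V$, then $\int V\cdot\nabla\psi\,d\mu=0$. Hence
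\[
\Big|\int g\,d\mu\Big|=\Big|\int(\omega-V)\cdot\nabla\psi\,d\mu\Big|\lesssim\delta\Psi(2^j)\le\Theta.
\]
It follows that $|\int f\,d\mu|\lesssim\Theta$.

\step{Step 2. The lower bound.}
Fix $k\in\Z^n$ with $\beta=k\cdot\omega>0$. Put
\[
\varepsilon=\tfrac12\min\{\delta|k|,\beta\},\qquad\phi(x)=\cos(2\pi k\cdot x),\qquad V=\omega+\varepsilon\phi\,\frac k{|k|^2}.
\]
Then $\|V-\omega\|_\infty\le\delta$. Let $\varrho$ be the probability density proportional to $(\beta+\varepsilon\phi)^{-1}$; it satisfies $\varrho\ge1/3$. The field $\varrho V$ depends only on $k\cdot x$, and $k\cdot(\varrho V)$ is constant. So $\varrho V$ is divergence free, and $\mu=\varrho\,dx$ is invariant. Since $\int\phi\,(\beta+\varepsilon\phi)\,d\mu=0$, we have
\[
\Big|\int\phi\,d\mu\Big|=\frac\varepsilon\beta\int\phi^2\,d\mu\ge\frac\varepsilon{6\beta}.
\]
Testing against $\phi/(2\pi|k|)$ gives
\[
\mathcal W_1(\mu,dx)\ge\frac1{24\pi}\min\Big\{\frac1{|k|},\frac\delta\beta\Big\}.
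\]
Maximizing over $k$ yields $\mathcal S(\delta)\gtrsim\Theta$.

For $\omega\in\cD(\sigma,\gamma)$, the last assertion follows from $\min\{1/|k|,\ \delta|k|^\sigma/\gamma\}\le(\delta/\gamma)^{1/(1+\sigma)}$.
\end{proof}

\end{document}
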